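\documentclass[letterpaper,12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\NS}{NS}
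\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Monoidal structures on derived categories\\ of irregular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Two complexes of coherent sheaves on an abelian variety can be multiplied in two ways,
$$
E\otimes F \qquad\text{and}\qquad m_*(E\boxtimes F),
$$
where $m$ is the group law. The Fourier transform identifies the second product with the tensor product on the dual variety (\cite{Muk}). So the category $\Perf(X)$ of perfect complexes on a smooth projective variety $X$ need not determine its tensor product, and one is led to the problem of finding all of its monoidal structures.

The category together with its tensor product determines $X$ (\cite{Bal}), so this problem contains that of finding the Fourier--Mukai partners of $X$. It is a larger problem, because a monoidal structure need not come from a variety. For instance, a curve of genus at least two has no partners other than itself (\cite{BO}), but this does not say that its tensor product is unique.

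\begin{para}
The symmetric structures which come from partners were studied by Ito and by Ito--Matsui (\cite{Ito}, \cite{IM}). Toledo (\cite{Tol}) considered symmetric structures on varieties with big canonical or anticanonical bundle. He proved a monoidal version of the Bondal--Orlov theorem, under assumptions on the unit and on the Balmer spectrum of the structure. In the other direction, Ito and Nolan (\cite{IN}) attached to every finite-dimensional algebra a monoidal structure on the derived category of its projectivization. As far as we know, the list of all monoidal structures has not been determined for any projective variety of positive dimension.
\end{para}

\begin{para}
We determine this list for complex abelian varieties, and for complex varieties of general type with finite Albanese map. We assume neither commutativity nor existence of duals, and we put no condition on the unit object.

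Suppose that $X$ is the variety of arrows of a groupoid $X\rightrightarrows Z$, and let $m\colon X\times_Z X\to X$ be the composition. A line bundle $\cL$ on $X\times_ZX$ which satisfies a cocycle condition defines the \emph{twisted convolution}
$$
E\star F=m_*(p_1^*E\otimes p_2^*F\otimes\cL).
$$
The usual tensor product is the case $Z=X$. Our main result is that, for $X$ of general type with finite Albanese map, every monoidal structure on $\Perf(X)$ is equivalent to a twisted convolution (theorem \ref{thm_general}).

For such $X$ it follows that the usual tensor product is the only monoidal structure which admits a braiding. If $X$ does not retract onto a proper subvariety of positive dimension, then it is the only monoidal structure of any kind (corollary \ref{cor_unique}). Among surfaces in this class, uniqueness fails exactly for the quotients $(C\times C)/\Gamma$, where $\Gamma$ acts freely on the curve $C$ (corollary \ref{cor_surface}).
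\end{para}

\begin{para}
For an abelian variety $X$, the equivalence classes of monoidal structures correspond bijectively to the isomorphism classes of pairs
$$
(G,\ [f]),\qquad [f]\in\Hom(G,\widehat G)/\NS(G),
$$
where $G$ is an abelian variety derived equivalent to $X$ (theorem \ref{thm_abelian}).

Together the two theorems settle the problem for all curves of positive genus. There is exactly one monoidal structure, except on elliptic curves with complex multiplication, where there are infinitely many (corollary \ref{cor_curves}).
\end{para}

\begin{para}
The proof compares deformations of the unit object with deformations of the identity functor. Left multiplication makes the $\Ext$-algebra of the unit a retract of the Hochschild cohomology of $X$. In degree one this retraction integrates to an idempotent endomorphism of the group $\Aut^0(X)\ltimes\Pic^0(X)$, which Rouquier identified with the connected group of autoequivalences (\cite{Rou}). The idempotent gives a finiteness property for the support of the multiplication kernel. This property yields the source and target maps and a rational composition law, and we use the Albanese map to show that they form a smooth groupoid.

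The method needs many topologically trivial line bundles. It says nothing about $\PP^1$ or about simply connected varieties of general type, and we do not treat intermediate Kodaira dimension. Example \ref{exa_blowup} shows that a generically finite Albanese map is not enough.
\end{para}

\section{Monoidal structures and groupoids}

We work over $\CC$. Varieties are irreducible, points are closed, and functors between derived categories are derived. The skyscraper sheaf at $x$ is denoted by $\cO_x$. Throughout, $X$ is a smooth projective variety of dimension $n\ge1$, and $a\colon X\to A$ is its Albanese map.

By a \emph{monoidal structure} we mean a structure of monoidal dg-category on $\Perf(X)$. More precisely, it is a structure of unital associative algebra in the $\infty$-category of small $\CC$-linear dg-categories up to Morita equivalence. Two structures are \emph{equivalent} if the resulting algebras are equivalent. A structure is \emph{standard} if it is equivalent to $\otimes$.

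\subsection{Kernels.}

Exact dg-functors $\Perf(X)^{\otimes r}\to\Perf(X)$ form a category equivalent to $\Perf(X^{r+1})$, by means of integral transforms (\cite{Toen}, \cite{BFN}). Hence a monoidal structure $\star$ has a kernel $K\in\Perf(X^3)$,
$$
E\star F=p_{3*}(p_1^*E\otimes p_2^*F\otimes K).
$$
A point $(x,y,w)$ lies in $\supp K$ if and only if $w\in\supp(\cO_x\star\cO_y)$. We denote the unit object by $U$.

\begin{para}
Let $\ell(E)=p_{23*}(p_1^*E\otimes K)$ be the kernel of $E\star(-)$. Thus $K_x:=\ell(\cO_x)$ is the restriction of $K$ to $\{x\}\times X\times X$. Writing $\circ$ for the composition of kernels, we have
$$
\ell(U)\cong\cO_\Delta,\qquad \ell(E\star F)\cong\ell(E)\circ\ell(F).
$$
Evaluating an integral transform at $U$ is a left inverse of the functor $\ell$. So $\ell$ induces an injective homomorphism of algebras
\begin{equation}\label{eq_HH}
\Ext^\bullet(U,U)\hookrightarrow\Ext^\bullet(\cO_\Delta,\cO_\Delta)=HH^\bullet(X).
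\end{equation}
In particular $\Hom(U,U)=\CC$ and $\Ext^{<0}(U,U)=0$.
\end{para}

We will use the following standard fact several times.

\begin{lemma}\label{lem_family}
Let $B$ be a smooth variety, $Y$ a smooth projective variety, and $\cF\in\Perf(B\times Y)$. Suppose that the fibre $\cF_b$ at some $b\in B$ is a line bundle on a smooth closed subvariety $\Gamma_b\subset Y$. Then, after shrinking $B$ around $b$, the complex $\cF$ is a line bundle on a closed subvariety $\Gamma\subset B\times Y$ which is smooth over $B$ with connected fibres.

If a morphism $Y\to Y'$ of projective varieties embeds $\Gamma_b$, we may also assume that $\Gamma\to B\times Y'$ is a closed embedding.
\end{lemma}
\begin{proof}
Since $\cF_b$ is a sheaf, near $\{b\}\times Y$ the complex $\cF$ is a sheaf flat over $B$ (cf.\ \cite[Lemma 3.31]{Huy}). By Nakayama's lemma it is locally generated by one element there. As $Y$ is proper, both statements hold over a neighbourhood of $b$. So $\cF$ is a line bundle on a closed subscheme $\Gamma$, which is flat and proper over $B$ with fibre $\Gamma_b$. For such a family the remaining properties are open on the base.
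\end{proof}

\subsection{Twisted convolution.}

By a \emph{groupoid structure} on $X$ we mean an algebraic groupoid $s,t\colon X\rightrightarrows Z$ in which $Z$ is a smooth projective variety and the maps $s,t$ are smooth with connected fibres. We identify $Z$ with the subvariety of identity arrows. The product $m(x,y)=xy$ is defined when $s(x)=t(y)$. The scheme $X^{(r)}$ of composable $r$-tuples is smooth, projective and connected.

A \emph{twist} is a line bundle $\cL$ on $X^{(2)}$ which is trivial on $Z\times_ZX$ and on $X\times_ZZ$, and for which there exists an isomorphism
\begin{equation*}
\cL_{x,y}\otimes\cL_{xy,w}\cong\cL_{y,w}\otimes\cL_{x,yw}
\end{equation*}
of line bundles on $X^{(3)}$. We regard $\cL$ as a sheaf on $X^3$ supported on the graph of $m$.

\begin{lemma}\label{lem_coherence}
For every groupoid structure and every twist $\cL$ there is a monoidal structure on $\Perf(X)$ with kernel $\cL$. Its unit is $\cO_Z$, and it is unique up to equivalence.
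\end{lemma}
\begin{proof}
By flat base change, the kernel of any bracketing of an $r$-fold product is a line bundle on the graph of $X^{(r)}\to X$. The cocycle condition shows that all bracketings give isomorphic kernels. These sheaves have no negative self-extensions, and their endomorphisms are scalars. So they lie in one connected component $M_r$ of the space of functors $\Perf(X)^{\otimes r}\to\Perf(X)$, and $M_r$ is a $K(\CC^\times,1)$.

A non-unital associative structure extending the given product is a compatible system of maps from the associahedra of dimension $r-2$ to the spaces $M_r$ (\cite{Sta}). For $r=3$ this is an associator $\alpha$, which is unique up to a scalar. For $r=4$ the map exists if and only if $\alpha$ satisfies the pentagon identity. The two sides of that identity differ by a scalar, and rescaling $\alpha$ by $c$ rescales them by $c^2$ and $c^3$. Hence exactly one $\alpha$ satisfies it. There are no further choices or obstructions, since $\pi_i(M_r)=0$ for $i\ge2$.

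Finally, multiplication by $\cO_Z$ on either side is isomorphic to the identity functor. A non-unital algebra with such a quasi-unit has an essentially unique unital structure (\cite[\S5.4.3]{Lur}).
\end{proof}

We call this structure the \emph{twisted convolution} defined by $\cL$.

\subsection{Deformations of the unit.}

In this subsection $X$ is either of general type or an abelian variety. Put $H=\Aut^0(X)\ltimes\Pic^0(X)$. It equals $\Pic^0(X)$ in the first case and $X\times\widehat X$ in the second, so in both cases it is an abelian variety.

An element $h=(\sigma,P)$ acts by the autoequivalence $hE=P\otimes\sigma_*E$, whose kernel we denote by $\cQ_h$. Distinct elements have non-isomorphic kernels, and $\cQ_h\circ\cQ_{h'}\cong\cQ_{h+h'}$. Let
$$
S=\{h\in H\mid hU\cong U\}.
$$

\begin{proposition}\label{prop_split}
The group $S$ is an abelian subvariety of $H$. It has a complement $G$, an abelian subvariety with $H=G\times S$, such that $\ell(gU)\cong\cQ_g$ for all $g\in G$.
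\end{proposition}
\begin{proof}
The kernels $\ell(hU)$ are the fibres of a perfect complex on $H\times X\times X$, and the fibre at $0$ is $\cO_\Delta$. By lemma \ref{lem_family}, over an open neighbourhood $V$ of $0$ they form an algebraic family of line bundles on graphs of automorphisms. Hence there is a morphism $\varphi\colon V\to H$ with $\varphi(0)=0$ and
\begin{equation}\label{eq_phi}
\ell(hU)\cong\cQ_{\varphi(h)}.
\end{equation}
A rational map of abelian varieties which preserves the origin is a homomorphism, so $\varphi$ extends to an endomorphism of $H$. Put $G=\varphi(H)$.

Evaluating (\ref{eq_phi}) at $U$ gives $hU\cong\varphi(h)U$. Thus $h-\varphi(h)\in S$ for $h\in V$. The same then holds for all $h$, because $V+V=H$.

It also follows that the set of $g$ with $\ell(gU)\cong\cQ_g$ contains $\varphi(V)$. This set is closed under addition. Indeed, for two of its elements we have $gU\star g'U\cong(g+g')U$, and therefore $\ell((g+g')U)\cong\cQ_g\circ\cQ_{g'}$. So the set contains $G$, and (\ref{eq_phi}) holds for all $h\in H$.

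Consequently $\ker\varphi=S$. Since $h-\varphi(h)\in S$, the endomorphism $\varphi$ is idempotent, and the proposition follows.
\end{proof}

\subsection{Reconstruction of the groupoid.}

We say that a monoidal structure has a \emph{transversal unit} if $p_{23}$ is finite on the support of $p_1^*U\otimes K$, and $p_{13}$ is finite on the support of $p_2^*U\otimes K$. This holds, for example, whenever $U$ is a skyscraper sheaf.

\begin{theorem}\label{thm_groupoid}
Suppose that the Albanese map of $X$ is finite. Then every monoidal structure with a transversal unit is equivalent to a twisted convolution, for a groupoid structure on $X$ with $Z=\supp U$.
\end{theorem}
\begin{proof}
\textbf{a) The source and target maps.}
Put $\cM=p_1^*U\otimes K$, so that $p_{23*}\cM\cong\cO_\Delta$. Direct image under a finite map is exact and faithful, so $\cM$ is a sheaf. Let $\Sigma$ be its scheme-theoretic support. Then $p_{23*}\cO_\Sigma$ is an $\cO_{X\times X}$-subalgebra of $\mathcal{E}nd(\cO_\Delta)=\cO_\Delta$, and hence equals $\cO_\Delta$. So $\Sigma$ maps isomorphically onto $\Delta$, and $\cM\cong\cO_\Sigma$. The same argument applies on the right, and we obtain morphisms $s,t\colon X\to X$ with
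\begin{equation}\label{eq_st}
p_1^*U\otimes K\cong(t,1,1)_*\cO_X,\qquad p_2^*U\otimes K\cong(1,s,1)_*\cO_X.
\end{equation}
Their images lie in $Z=\supp U$, which we give the reduced structure. Let $i\colon Z\to X$ be the inclusion.

Computing $p_1^*U\otimes p_2^*U\otimes K$ in two ways, we find
\begin{equation}\label{eq_UU}
(t,1,1)_*U\cong(1,s,1)_*U.
\end{equation}
Comparison of supports shows that $s(z)=t(z)=z$ for $z\in Z$. From now on we regard $s$ and $t$ as retractions $X\to Z$. Being a retract of $X$, the scheme $Z$ is smooth and irreducible, and $s$ and $t$ are smooth at the points of $Z$. Their fibres are connected. Indeed, the Stein factorization of either map is an integral finite cover of $Z$ with a section, so it equals $Z$.

We write $d=\dim Z$ and $X_z=t^{-1}(z)$.

\medskip
\textbf{b) The unit.}
Projecting (\ref{eq_UU}) to the first factor gives $U\cong i_*U'$, where $U'=t_*U\in\Perf(Z)$. Applying $(t\times1\times1)_*$ to the first isomorphism of (\ref{eq_st}), we get
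$$
p_1^*U'\otimes K|_{Z\times X\times X}\cong(t,1,1)_*\cO_X.
$$
Its restriction over a point $z\in Z$ reads $U'_z\otimes_\CC K_z\cong\Delta_*t^*\cO_z$, where $U'_z$ is the derived fibre. As $t$ is smooth at $z$, the stalk of the right hand side at $(z,z)$ is a non-zero cyclic module, and so is indecomposable. Therefore $U'_z$ has total dimension one for every $z$, and $U'$ is a shifted line bundle.

We transport the structure along the autoequivalence $t^*U'^{-1}\otimes(-)$, which does not change any supports. Thus we may assume that $U=\cO_Z$. By (\ref{eq_st}), for $N\in\Perf(Z)$ we then have
\begin{equation}\label{eq_linear}
\ell(i_*N)\cong\Delta_*t^*N,\qquad E\star i_*N\cong s^*N\otimes E.
\end{equation}
Associativity now gives
\begin{align*}
t^*N\otimes(E\star F)&\cong(t^*N\otimes E)\star F,\\
s^*N\otimes(E\star F)&\cong E\star(s^*N\otimes F),\\
(s^*N\otimes E)\star F&\cong E\star(t^*N\otimes F).
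\end{align*}
Taking skyscraper sheaves for $E$, $F$ and $N$, we see that
\begin{equation}\label{eq_support}
(x,y,w)\in\supp K\quad\Longrightarrow\quad t(w)=t(x),\quad s(w)=s(y),\quad s(x)=t(y).
\end{equation}

\medskip
\textbf{c) The rational composition law.}
Let $Z^\circ\subset Z$ be a dense open set over which $t$ is smooth, and fix $z_0\in Z^\circ$. By (\ref{eq_linear}), $K_{z_0}$ is the structure sheaf of the diagonal of $X_{z_0}$. Lemma \ref{lem_family} gives an open neighbourhood $X^\circ\subset X$ of $z_0$, over which $K$ is a line bundle on a smooth family of subvarieties $\Gamma_x\subset X\times X$. These have dimension $n-d$ and are embedded by both projections.

We may assume that $s$ and $t$ map $X^\circ$ into $Z^\circ$. By (\ref{eq_support}) we have $\Gamma_x\subset X_{s(x)}\times X_{t(x)}$, and both factors are smooth and connected of dimension $n-d$. So $\Gamma_x$ is the graph of an isomorphism
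$$
m_x\colon X_{s(x)}\to X_{t(x)},
$$
depending algebraically on $x\in X^\circ$. From (\ref{eq_linear}) and (\ref{eq_support}) we get
\begin{equation}\label{eq_units}
s\circ m_x=s,\qquad m_x(s(x))=x,\qquad m_z=\mathrm{id}\ \text{ for } z\in Z\cap X^\circ.
\end{equation}

Consider the maps $X_{s(x)}\to A$ given by $y\mapsto a(m_x(y))-a(y)$. The one with $x=z_0$ is constant. By the rigidity lemma (\cite[Proposition 6.1]{MFK}), applied to the smooth projective family $X^\circ\times_ZX\to X^\circ$, all of them are constant. Setting $y=s(x)$ determines the constant:
\begin{equation}\label{eq_affine}
a(m_x(y))=a(y)+a(x)-a(s(x)).
\end{equation}

\medskip
\textbf{d) Smoothness of $s$ and $t$.}
By an \emph{arc} we mean a morphism $\gamma\colon C\to X$ from a smooth pointed curve $(C,c_0)$, not necessarily complete, such that $\gamma(C\smallsetminus c_0)\subset X^\circ$. For $u=s\gamma$ or $u=t\gamma$, let $Y_u$ be the normalization of the closure of the generic fibre in $C\times_{u,Z,t}X$. It is flat and projective over $C$, with connected fibres. Near the \emph{unit section} $c\mapsto(c,u(c))$ it coincides with the fibre product and is smooth over $C$, because $t$ is smooth along $Z$.

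We claim that
\begin{equation}\label{eq_claim}
\text{$Y_{t\gamma}$ is smooth over $C$ along the section defined by $\gamma$.}
\end{equation}
Since $a$ is finite, so are the two maps
\begin{align*}
Y_{s\gamma}&\to C\times A, & (c,y)&\mapsto\bigl(c,\ a(y)+a(\gamma(c))-a(s\gamma(c))\bigr),\\
Y_{t\gamma}&\to C\times A, & (c,y)&\mapsto(c,\ a(y)).
\end{align*}
Over $C\smallsetminus c_0$ the maps $m_{\gamma(c)}$ identify $Y_{s\gamma}$ with $Y_{t\gamma}$. By (\ref{eq_affine}) this identification is over $C\times A$. Both varieties are normal and finite over $C\times A$, so it extends to an isomorphism $Y_{s\gamma}\cong Y_{t\gamma}$. By (\ref{eq_units}) it takes the unit section to the section defined by $\gamma$. This proves (\ref{eq_claim}).

Now let $x\in X$ be any point, put $z=t(x)$, and choose an arc with $\gamma(c_0)=x$. After a ramified base change we may assume that the special fibre of $Y=Y_{t\gamma}$ is reduced. Recall that a flat family over a smooth curve with reduced special fibre and smooth other fibres has a normal total space. Hence the formation of $Y$ commutes with any further base change of smooth curves.

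Let $y$ be a point of the special fibre of $Y$. The points of $Y$ which lie over $C\smallsetminus c_0$ and map into $X^\circ$ form a dense open set. Choose an irreducible curve through $y$ meeting this set. Normalizing and shrinking it, we get an arc $\gamma'\colon C'\to X$ with $Y_{t\gamma'}=Y\times_CC'$, whose section passes through the point over $y$. By (\ref{eq_claim}), $Y$ is smooth over $C$ at $y$.

So the special fibre of $Y$ is smooth and connected, and hence irreducible. Its image in $X_z$ contains both $z$ and $x$. Since $X_z$ is smooth at $z$, it has only one irreducible component through $z$, and $x$ lies on that component.

As $x$ was arbitrary, every fibre of $t$ is irreducible and generically smooth, of dimension $n-d$. An equidimensional morphism of smooth varieties is flat with Cohen--Macaulay fibres, so the fibres of $t$ are reduced. In the situation above $C\times_ZX$ is therefore already normal, and equals $Y$. Thus $X_z$ is smooth, and $t$ is a smooth morphism. The same argument for the opposite monoidal structure shows that $s$ is smooth.

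\medskip
\textbf{e) The groupoid.}
The fibre product $X^{(2)}=X\times_{s,Z,t}X$ is now known to be a smooth variety. Consider the rational map $m(x,y)=m_x(y)$ from $X^{(2)}$ to $X$. By (\ref{eq_affine}) the map $a\circ m$ is regular. So the closure of the graph of $m$ is finite and birational over $X^{(2)}$, and $m$ is a morphism. In the same way the map
$$
(p_1,m)\colon X^{(2)}\to X\times_{t,Z,t}X
$$
is finite and birational, and hence is an isomorphism.

Write $xy=m(x,y)$. The identities $t(xy)=t(x)$, $s(xy)=s(y)$, $x\,s(x)=x$ and $t(y)\,y=y$ hold on dense open sets by step (c), so they hold everywhere.

Let $(x,y,w)$ be a composable triple with $x,y,xy\in X^\circ$. The non-zero objects
$$
(\cO_x\star\cO_y)\star\cO_w\qquad\text{and}\qquad\cO_x\star(\cO_y\star\cO_w)
$$
are supported at $(xy)w$ and $x(yw)$ respectively. Here we use that a non-zero perfect complex supported at one point generates the same thick subcategory as the skyscraper sheaf. So $(xy)w=x(yw)$. Such triples form an open subset of the irreducible variety $X^{(3)}$, which contains $(z_0,z_0,z_0)$. Therefore $m$ is associative.

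Since $(p_1,m)$ is an isomorphism, every arrow has a right inverse, which depends algebraically on the arrow. We have obtained a groupoid structure on $X$.

\medskip
\textbf{f) The kernel.}
Call $x\in X$ \emph{good} if $K_x$ is a line bundle on the graph of $m_x=m(x,-)$. The points of $X^\circ$ are good, and by (\ref{eq_linear}) so are all points of $Z$. Near a good point, lemma \ref{lem_family} shows that $K$ is a line bundle on a subvariety which is smooth over $X$ with connected fibres. This subvariety agrees with the graph of $m$ over $X^\circ$, and hence everywhere. So the good points form an open set, over which $K$ is a line bundle on the graph of $m$.

Let $x$ be arbitrary. The map $y\mapsto xy^{-1}$ is an isomorphism from $s^{-1}(s(x))$ to $t^{-1}(t(x))$. Both varieties are irreducible and meet $Z$. Hence we can write $x=x'y$ with $x'$ and $y$ good.

The functor $\cO_{x'}\star(-)$ is the composition of the restriction to $X_{s(x')}$, the tensor product with a line bundle, and the direct image under $m_{x'}$. The subvariety $X_{s(x')}$ is smooth of codimension $d$ and contains $y$. The Koszul resolution of $\cO_y$ therefore gives
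$$
\cO_{x'}\star\cO_y\cong\cO_x\otimes W,\qquad W=\bigoplus_{j=0}^d\Lambda^j(\CC^d)[j].
$$
Applying $\ell$, we find
$$
K_x\otimes W\cong K_{x'}\circ K_y.
$$
The right hand side is obtained by applying the same functor in the second variable of $K_y$, which is a line bundle on a subvariety of $X\times X_{s(x')}$. So it is concentrated in degrees $[-d,0]$, and its cohomology sheaf in degree $0$ is a line bundle on the graph of $m_{x'}m_y=m_x$. Since $W$ is one-dimensional in degrees $-d$ and $0$, the complex $K_x$ is concentrated in degree $0$ and is isomorphic to this sheaf. Thus $x$ is good.

We conclude that $K$ is a line bundle $\cL$ on the graph of $m$. By (\ref{eq_st}) it is trivial on $Z\times_ZX$ and on $X\times_ZZ$, and the associator of $\star$ gives the cocycle condition. The theorem now follows from the uniqueness in lemma \ref{lem_coherence}.
\end{proof}

\section{Classification and examples}

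\subsection{Varieties of general type.}

We begin with a well known property of complexes invariant under $\Pic^0$. Such invariance was used in \cite{KO} to study semiorthogonal decompositions.

\begin{lemma}\label{lem_finite}
Suppose that the Albanese map of $X$ is finite. If $E\in\Perf(X)$ satisfies $P\otimes E\cong E$ for all $P\in\Pic^0(X)$, then $\supp E$ is finite.
\end{lemma}
\begin{proof}
Otherwise the support of some cohomology sheaf of $E$ contains an irreducible curve. Let $\nu\colon C\to X$ be its normalization. The underived pullback of the sheaf, modulo torsion, is a vector bundle $V$ of rank $r\ge1$ with $\nu^*P\otimes V\cong V$ for all $P$. Taking determinants, we see that $\nu^*P^{r}$ is trivial. As $\Pic^0(X)$ is divisible, the map $\nu^*\colon\Pic^0(X)\to\Pic^0(C)$ is zero. Dually, $a\circ\nu$ is constant, which is impossible.
\end{proof}

\begin{theorem}\label{thm_general}
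Let $X$ be a smooth projective variety of general type with finite Albanese map. Then the monoidal structures on $\Perf(X)$ are, up to equivalence, exactly the twisted convolutions of groupoid structures on $X$.
\end{theorem}
\begin{proof}
By lemma \ref{lem_coherence} and theorem \ref{thm_groupoid} it suffices to show that the unit of any monoidal structure is transversal. Write $\Pic^0(X)=G\times S$ as in proposition \ref{prop_split}. For $P\in G$ the functor $P\otimes(-)$ is isomorphic to $(P\otimes U)\star(-)$. So the associator gives an isomorphism of bifunctors
$$
P\otimes(E\star F)\cong(P\otimes E)\star F.
$$
In terms of kernels, this says that $p_3^*P\otimes K\cong p_1^*P\otimes K$.

Fix $y,w\in X$, and let $K_{y,w}$ be the restriction of $K$ to $X\times\{(y,w)\}$. It follows that $K_{y,w}$ is invariant under $G$. By definition $U$ is invariant under $S$. Hence $U\otimes K_{y,w}$ is invariant under all of $\Pic^0(X)$, and its support is finite by lemma \ref{lem_finite}.

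This support is the fibre of $\supp(p_1^*U\otimes K)$ over $(y,w)$, which proves the first transversality condition. The second one is the first for the opposite structure.
\end{proof}

\begin{corollary}\label{cor_unique}
Let $X$ be as in the theorem.
\begin{enumerate}[label=\alph*)]
\item A monoidal structure such that $E\star F\cong F\star E$ for all $E$ and $F$ is standard. In particular, the monoidal structure underlying any braided or symmetric structure is standard.
\item If $X$ has no retraction onto a subvariety $Z$ with $0<\dim Z<\dim X$, then every monoidal structure is standard. This is the case if $X$ has Picard number one, or if its Albanese variety is simple.
\end{enumerate}
\end{corollary}
\begin{proof}
We may assume that the structure is a twisted convolution. If $Z=X$, then the twist is trivial, and the structure is standard by lemma \ref{lem_coherence}. If $s=t$, then the fibres of $t$ are connected projective groups, that is, abelian varieties. A general fibre is also of general type, so it is a point, and again $Z=X$.

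\textbf{a)} For every $x$ we have $\cO_x\star\cO_{s(x)}\neq0$. Hence $\cO_{s(x)}\star\cO_x\ne0$, which means that $s(x)=t(x)$.

\textbf{b)} By assumption either $Z=X$ or $Z$ is a point, and in both cases $s=t$.

For the last assertion, suppose that $t$ is a retraction onto $Z$ with $0<\dim Z<\dim X$. The pullback of an ample class on $Z$ is non-zero and is not a multiple of an ample class, so the Picard number is at least two. Also, taking the base point in $Z$, the map $t$ induces an idempotent endomorphism of $A$ which maps $a(X)$ onto $a(Z)$. Since $a$ is finite, this idempotent is neither $0$ nor $1$, and $A$ is not simple.
\end{proof}

\begin{corollary}\label{cor_surface}
Let $X$ be a surface of general type with finite Albanese map. Then $\Perf(X)$ has a non-standard monoidal structure if and only if $X\cong(C\times C)/\Gamma$, where $C$ is a smooth projective curve and $\Gamma$ is a finite group acting freely on $C$ and diagonally on $C\times C$.
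\end{corollary}
\begin{proof}
Such a quotient is a groupoid over $C/\Gamma$, with $s$ and $t$ induced by the two projections. Since $s\ne t$, its convolution is not commutative.

Conversely, a non-standard structure comes from a groupoid with $\dim Z=1$. For general $z\in Z$ the curve $C=s^{-1}(z)$ has genus at least two. The isotropy group $\Gamma\subset C$ of $z$ is therefore a proper closed subset, and so is finite. It acts freely on $C$, and its orbits are the fibres of $t|_C$. In particular $t(C)=Z$. The map $(x,y)\mapsto xy^{-1}$ then induces a bijective morphism $(C\times C)/\Gamma\to X$, which is an isomorphism because $X$ is smooth.
\end{proof}

\subsection{Abelian varieties.}

Let $G$ be an abelian variety, and let $\cP$ be the Poincar\'e bundle on $G\times\widehat G$. The line bundles on $G\times G$ which are trivial on both axes are the bundles
$$
\cL_f=(1\times f)^*\cP,\qquad f\in\Hom(G,\widehat G).
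$$
They are multiplicative in each variable, so they are twists for the group $G$. We denote the corresponding convolution by $\star_f$.

For a line bundle $M$ on $G$ we have $m^*M\otimes(M\boxtimes M)^{-1}\cong\cL_{\phi_M}$. The homomorphisms $\phi_M$ form the subgroup $\NS(G)\subset\Hom(G,\widehat G)$ (\cite{Mum}).

\begin{theorem}\label{thm_abelian}
Let $X$ be an abelian variety.
\begin{enumerate}[label=\alph*)]
\item For every monoidal structure $\star$ on $\Perf(X)$ there are an abelian variety $G$ and a homomorphism $f\colon G\to\widehat G$, together with a monoidal equivalence
$$
(\Perf(X),\star)\simeq(\Perf(G),\star_f).
$$
\item The monoidal categories $(\Perf(G),\star_f)$ and $(\Perf(G'),\star_{f'})$ are equivalent if and only if there is an isomorphism $u\colon G\to G'$ such that $\widehat uf'u-f\in\NS(G)$.
\end{enumerate}
\end{theorem}
\begin{proof}
\textbf{a)} Write $H=X\times\widehat X=G\times S$ as in proposition \ref{prop_split}. We will show that the family $(gU)_{g\in G}$ defines an equivalence $\Perf(G)\to\Perf(X)$. The argument uses the symplectic self-duality of $H$, as in \cite{Pol} and \cite{Orl}. See also \cite{dJO} for objects with the same self-extensions as a point.

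For $E\in\Perf(X)$, let $\widetilde E\in\Perf(H\times X)$ be the family with fibres $hE$. Its value at $(b,P;x)$ is $E(x-b)\otimes\cP(x,P)$. Applying a fixed element $h'=(b',P')$ along $X$, and using the multiplicativity of $\cP$, we get
\begin{equation}\label{eq_commutator}
\widetilde{h'E}\cong N_{h'}\otimes h'\widetilde E,\qquad N_{h'}=P'^{-1}\boxtimes\cP|_{\{b'\}\times\widehat X}\in\Pic^0(H).
\end{equation}
The map $h'\mapsto N_{h'}$ is an isomorphism $H\to\widehat H$. Let $S^\perp$ be the kernel of the composition $H\to\widehat H\to\widehat S$. It is dual to $H/S$, so it is connected of dimension $2n-\dim S$.

Let $p\colon S\times X\to S$ be the projection. All fibres of $\widetilde U|_S$ are isomorphic to $U$. Hence the complex $p_*\mathcal{H}om(\cO_S\boxtimes U,\widetilde U|_S)$ has locally free cohomology sheaves, compatible with base change. By (\ref{eq_HH}) the lowest of them is a line bundle $M$ in degree $0$. The resulting map $M\boxtimes U\to\widetilde U|_S$ is an isomorphism on each fibre, and so is an isomorphism. Then (\ref{eq_commutator}) gives
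$$
\widetilde{h'U}|_S\cong(M\otimes N_{h'}|_S)\boxtimes h'U.
$$
The action of $S$ on $\Perf(X)$ is given by an $S$-linear autoequivalence of $\Perf(S\times X)$. Therefore
$$
\cO_S\otimes\RHom(U,h'U)\ \cong\ p_*\mathcal{H}om(\widetilde U|_S,\widetilde{h'U}|_S)\ \cong\ N_{h'}|_S\otimes\RHom(U,h'U).
$$
It follows that
\begin{equation}\label{eq_orth}
\RHom(U,h'U)\ne0\quad\Longrightarrow\quad h'\in S^\perp.
\end{equation}
In particular $S\subset S^\perp$, so $\dim S\le n$ and $\dim G\ge n$.

For the opposite inequality, consider the Kodaira--Spencer map $T_0G\to\Ext^1(U,U)$ of the family $gU$. Its composition with (\ref{eq_HH}) is the Kodaira--Spencer map of the family $\ell(gU)\cong\cQ_g$, that is, the inclusion $T_0G\subset T_0H=HH^1(X)$. The algebra $HH^\bullet(X)$ is the exterior algebra on $HH^1(X)$, since an automorphism of $X\times X$ takes $\cO_\Delta$ to $\cO_X\boxtimes\cO_0$. So the product of a basis of $T_0G$ is a non-zero element of $\Ext^{\dim G}(U,U)$. On the other hand $\Ext^{>n}(U,U)=0$, by Serre duality and the vanishing of negative extensions. Hence $\dim G=\dim S=n$ and $S=S^\perp$.

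Now (\ref{eq_orth}) shows that $\RHom(gU,g'U)=0$ for distinct $g,g'\in G$. Moreover $\Hom(gU,gU)=\CC$, and $\Ext^j(gU,gU)=0$ for $j\notin[0,n]$. By the criterion of Bondal and Orlov, the functor $\Perf(G)\to\Perf(X)$ with kernel $\widetilde U|_G$ is fully faithful. It is an equivalence, because $G$ and $X$ have the same dimension and trivial canonical bundles (\cite[Propositions 7.1 and 7.6]{Huy}).

Transport $\star$ to $\Perf(G)$. The unit becomes $\cO_0$, which is transversal. By theorem \ref{thm_groupoid} the structure is a twisted convolution for a group law on $G$ with identity $0$. An abelian variety has only one such group law, and its twists are the bundles $\cL_f$.

\medskip
\textbf{b)} Let $\Psi$ be a monoidal equivalence. Then $\Psi(\cO_0)\cong\cO_0$. By lemma \ref{lem_family}, $\Psi(\cO_g)$ is a skyscraper sheaf for all $g$ in an open neighbourhood $V$ of $0$. Since $\cO_g\star_f\cO_{g'}\cong\cO_{g+g'}$ and $V+V=G$, the same is true for all $g$. Using the lemma again, we find that
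$$
\Psi\cong u_*(M\otimes-)
$$
for a morphism $u\colon G\to G'$ and a line bundle $M$. As $\Psi$ is an equivalence, $u$ is an isomorphism (cf.\ \cite[Corollary 5.23]{Huy}). It is a homomorphism because $u(0)=0$.

A functor of this form carries the kernel of $\star_f$ to that of $\star_{f'}$ if and only if
$$
(u\times u)^*\cL_{f'}\otimes(M\boxtimes M)\cong\cL_f\otimes m^*M,
$$
that is, if and only if $\widehat uf'u=f+\phi_M$. This proves that the condition is necessary. It is sufficient by the uniqueness in lemma \ref{lem_coherence}.
\end{proof}

\subsection{Curves.}

\begin{corollary}\label{cor_curves}
Let $X$ be a smooth projective curve.
\begin{enumerate}[label=\alph*)]
\item If the genus of $X$ is at least two, then every monoidal structure on $\Perf(X)$ is standard.
\item If $X$ is an elliptic curve, then the equivalence classes of monoidal structures are in bijection with $\End(X)/\ZZ$. This group is zero if $X$ has no complex multiplication, and is infinite cyclic otherwise.
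\end{enumerate}
\end{corollary}
\begin{proof}
\textbf{a)} This is a special case of corollary \ref{cor_unique}.

\textbf{b)} An elliptic curve is its own only Fourier--Mukai partner (\cite[Corollary 5.46]{Huy}), so $G\cong X$ in theorem \ref{thm_abelian}. The principal polarization identifies $\Hom(X,\widehat X)$ with the commutative ring $\End(X)$, and $\NS(X)$ with $\ZZ$. An automorphism $u$ acts by $f\mapsto\bar ufu=f$.
\end{proof}

\subsection{A blown-up surface.}

Finally, we show that finiteness of the Albanese map cannot be weakened to generic finiteness, even for symmetric structures.

\begin{example}\label{exa_blowup}
Let $Y$ be a surface of general type with finite Albanese map. Let $\pi\colon X\to Y$ be the blow-up of a point $y$, with exceptional curve $D$. There is a semiorthogonal decomposition
$$
\Perf(X)=\langle\cO_D(-1),\ \pi^*\Perf(Y)\rangle,\qquad\RHom(\cO_D(-1),\pi^*E)\cong E_y[-1],
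$$
where $E_y$ is the derived fibre. So $\Perf(X)$ is equivalent to the category of triples $(V,E,V\to E_y)$ with $V\in\Perf(\CC)$ and $E\in\Perf(Y)$.

The functor $E\mapsto E_y$ is symmetric monoidal. Hence the componentwise tensor product of triples is a symmetric monoidal structure, with unit $(\CC,\cO_Y,\mathrm{id})$. The object $(0,\cO_Y,0)$ is isomorphic to its own square, but it is neither zero nor the unit.

The usual tensor product on $X$ has no such object. Indeed, if $F\otimes F\cong F$, then all derived fibres of $F$ lie in degree zero and have dimension at most one, so $F$ is zero or $\cO_X$. Thus this structure is not standard.
\end{example}

\end{document}
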